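\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newenvironment{prf}{\par\noindent{\bf Proof.\ }}{\hfill\rule{1.5ex}{1.5ex}\vspace{0.3cm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\BUC}{BU\!C}

\begin{document}

\title[Temporal traces of weighted anisotropic spaces]{Temporal traces of weighted anisotropic Sobolev spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

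\begin{abstract}
We give a short proof of the temporal trace theorem of Meyries and Schnaubelt for anisotropic fractional Sobolev spaces with power weights in time. It starts from the definition of the spaces and uses a one-sided mollifier, a decreasing rearrangement and Hardy's inequality. The argument applies to all Banach spaces and all orders of differentiability, and it treats finite intervals and vanishing initial values without further work.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper is concerned with the temporal trace theorem for anisotropic fractional Sobolev spaces with weights in time, which is the main result of Meyries \& Schnaubelt in \cite{MS12} (Theorem~4.2 there). We prove all of its assertions by a direct argument that needs neither operator theory nor Fourier analysis in the time variable.

The theorem comes from the weighted approach to maximal regularity of Pr\"uss \& Simonett, \cite{PS04}, where one requires that $t^{1-\mu}u$ is $p$-integrable for some $\mu\in(1/p,1]$. For the heat equation on $J\times\Omega$, for instance, the solution and its Neumann data belong to
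$$W^1_{p,\mu}\big(J;L_p(\Omega)\big)\cap L_{p,\mu}\big(J;W^2_p(\Omega)\big)\quad\text{and}\quad
W^{1/2-1/2p}_{p,\mu}\big(J;L_p(\partial\Omega)\big)\cap L_{p,\mu}\big(J;W^{1-1/p}_p(\partial\Omega)\big),$$
respectively. To identify the phase space and the compatibility conditions, one has to know the sharp spatial regularity of such functions at a fixed time. The trace theorem provides it for general intersections of Slobodetskii and Bessel potential spaces, in the form of an embedding into uniformly continuous functions with values in a Besov space. For vanishing initial values the embedding constant does not depend on the length of $J$, as needed in fixed point arguments.

The proof in \cite{MS12} rests on the bounded $\mathcal H^\infty$-calculus of the time derivative, the Dore--Venni and mixed derivative theorems, results of Grisvard, and a trace lemma based on analytic semigroups which extends work of Di Blasio, \cite{DiB84}. Several reductions bring the exponents into the range of this lemma. Meyries \& Veraar, \cite{MV14}, removed the geometric assumptions on the Banach space by passing to weighted Triebel--Lizorkin spaces, where they use difference norms and Sobolev and mixed derivative embeddings with a microscopic improvement. The work closest to ours is that of Agresti, Lindemulder \& Veraar, \cite{ALV23}, who showed that no operator is needed and that the trace embedding holds for every interpolation couple. They also work in the weighted Triebel--Lizorkin scale, for which they develop characterizations by local means and differences on the half-line as well as Sobolev embeddings. Both papers cover spaces and weights that we do not consider. For functions having a local or nonlocal derivative of order at most one in a weighted $L_p$-space, direct trace estimates can be found in \cite{CLSW} and the references given there.

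Our argument runs as follows. In Section~\ref{sec:dec} we write $u=\sum_j D_ju$, where $D_ju$ is the difference of two consecutive dyadic mollifications of $u$. If $u$ has $m$ derivatives, then an integration by parts bounds $D_ju$, \textsl{uniformly in time}, by integrals of $|u^{(m)}|$ over intervals of length at most $2^{-j}$. Since the weight is nondecreasing, Hardy's inequality controls these integrals wherever the intervals are located. The outcome is a bounded linear map from $W^m_{p,\mu}$ into a weighted $\ell_p$-space. Real and complex interpolation give the same result for such sequence spaces, so that the $W$- and the $H$-scale are settled at once. In Section~\ref{sec:trace} we apply this estimate to each of the two spaces in the intersection and sum the series in the real interpolation space. Continuity in time is then automatic, because the series converges uniformly. In particular, we need no intrinsic norms, Sobolev or mixed derivative embeddings, density results, translation semigroups or extension operators in time.

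The ingredients are classical. Proposition~\ref{prop:dec} is a weighted, one-sided version of Jawerth's embedding $F^s_{p,q}\hra B^{s-1/p}_{\infty,p}$ from \cite{Jaw77}. Weighted embeddings of this type are treated in Section~6 of \cite{MV12}, and Vyb\'iral, \cite{Vyb08}, proved Jawerth's embedding by rearrangements. One-sided kernels with vanishing moments were used by Rychkov, \cite{Ryc99}, and they also enter \cite{ALV23}. The summation is the easy half of the discrete $J$-method of Lions \& Peetre, see Section~3.3 of \cite{BL76}. On the half-line, the abstract Theorem~\ref{thm:abstract} is in substance known from \cite{ALV23}. Our contribution is the short route to it, which also shows that the restrictions on the Banach space and on the orders in Theorem~4.2 of \cite{MS12} can be dropped. We do not discuss right-inverses or the spatial trace.

\medskip

We now fix the notation, following \cite{MS12}. All Banach spaces are complex. Throughout, $J=(0,T)$ with $T\in(0,\infty]$, and
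$$p\in(1,\infty),\qquad \mu\in(1/p,1],\qquad \delta:=1-\mu+1/p\in(0,1).$$
For a Banach space $X$, the space $L_{p,\mu}(J;X)$ has the norm $|t^{1-\mu}u|_{L_p(J;X)}$. By H\"older's inequality its elements are locally integrable on $\ol J$. For $m\in\N_0$, the space $W^m_{p,\mu}(J;X)=H^m_{p,\mu}(J;X)$ consists of the functions whose weak derivatives up to order $m$ belong to $L_{p,\mu}(J;X)$, with the natural norm. Its closed subspace ${}_0W^m_{p,\mu}(J;X)={}_0H^m_{p,\mu}(J;X)$ is given by the conditions $u^{(i)}(0)=0$ for $0\le i<m$. For $\vartheta\in(0,1)$ one defines
\begin{equation}\label{def}
W^{m+\vartheta}_{p,\mu}:=\big(W^m_{p,\mu},W^{m+1}_{p,\mu}\big)_{\vartheta,p},\qquad
H^{m+\vartheta}_{p,\mu}:=\big[W^m_{p,\mu},W^{m+1}_{p,\mu}\big]_{\vartheta}
\end{equation}
by real and complex interpolation. The spaces ${}_0W^{m+\vartheta}_{p,\mu}$ and ${}_0H^{m+\vartheta}_{p,\mu}$ are obtained in the same way from ${}_0W^m_{p,\mu}$ and ${}_0W^{m+1}_{p,\mu}$. For a closed interval $I$, we write $\BUC^k(I;X)$ for the Banach space of functions whose derivatives up to order $k$ are bounded and uniformly continuous.

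The norm of a real interpolation space $(X_0,X_1)_{\theta,p}$ is
$$\Big(\int_0^\infty \big(t^{-\theta}K(t,x)\big)^p\,\frac{\D t}{t}\Big)^{1/p},\qquad
K(t,x)=\inf_{x=x_0+x_1}\big(|x_0|_{X_0}+t|x_1|_{X_1}\big).$$
For both interpolation methods, the norm of an interpolated operator is at most the larger of its two endpoint norms, see \cite{BL76}. Finally, we recall Hardy's inequality
\begin{equation}\label{hardy}
\int_0^\infty\Big(t^{-\mu}\int_0^t g(\tau)\D\tau\Big)^p\D t\le \frac1{(\mu-1/p)^p}\int_0^\infty\big(t^{1-\mu}g(t)\big)^p\D t
\end{equation}
for measurable $g\ge0$, see Theorem~330 in \cite{HLP34}. The symbol $\lesssim$ denotes an inequality up to a constant.

\section{A dyadic decomposition in the weighted spaces}\label{sec:dec}

In this section $X$ is any Banach space, and functions on $J$ are extended by zero to $\R$. For $f\in L_{p,\mu}(J;X)$ and $j\in\N_0$ we put
$$M_j(f):=\sup_{a\in\R}\int_a^{a+2^{-j}}|f(t)|_X\D t.$$
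The weight enters our proof only through the next lemma.

\begin{lem}\label{lem:M}
\textsl{For all $f\in L_{p,\mu}(J;X)$ we have
$$\Big(\sum_{j\ge0}\big(2^{j(1-\delta)}M_j(f)\big)^p\Big)^{1/p}\le\frac{2^\mu}{\mu-1/p}\,|f|_{L_{p,\mu}(J;X)}.$$}
\end{lem}

\begin{prf}
Let $g$ be the decreasing rearrangement of $|f|_X$ on $\R_+$. Thus, up to an endpoint, the set $\{g>\lambda\}$ is the interval $(0,|A_\lambda|)$, where $A_\lambda=\{t\in J:|f(t)|_X>\lambda\}$. Since the weight $w(t)=t^{p(1-\mu)}$ is nondecreasing, we have $\int_0^{|A_\lambda|}w\le\int_{A_\lambda}w$. Integrating against $p\lambda^{p-1}\D\lambda$ gives
\begin{equation}\label{rearr}
|g|_{L_{p,\mu}(\R_+)}\le|f|_{L_{p,\mu}(J;X)}.
\end{equation}
Moreover, the integral of $|f|_X$ over a set of measure at most $t$ does not exceed $\int_0^tg$ (see Section~2.2 of \cite{BS88}). Hence $M_j(f)\le\int_0^tg$ for $t\ge2^{-j}$. Because of $(1-\delta)p=\mu p-1$, it follows that
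$$\big(2^{j(1-\delta)}M_j(f)\big)^p\le2^{\mu p}\int_{2^{-j}}^{2^{1-j}}\Big(t^{-\mu}\int_0^tg(\tau)\D\tau\Big)^p\D t.$$
We sum over $j$ and apply \eqref{hardy} and \eqref{rearr}.
\end{prf}

Next we fix $N\in\N$ and a function $\varphi\in C_c^\infty(0,1)$ such that
\begin{equation}\label{moments}
\int_0^1\varphi(y)P(y)\D y=P(0)\qquad\text{for all polynomials $P$ of degree less than $N$.}
\end{equation}
One can take $\varphi=Q\omega$, where $0\le\omega\in C_c^\infty(0,1)$ is nonzero and $Q$ represents the functional $P\mapsto P(0)$ in the inner product $\int PQ\,\omega$ on the real polynomials of degree less than $N$. By \eqref{moments}, the function $2\varphi(2y)-\varphi(y)$ is orthogonal to these polynomials. Its $N$-fold primitive starting at $0$ thus has compact support; i.e.,
\begin{equation}\label{Psi}
2\varphi(2y)-\varphi(y)=\Psi^{(N)}(y)\qquad\text{for some }\Psi\in C_c^\infty(0,1).
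\end{equation}
Given $h\in\R$ with $0<|h|\le1$, we set $h_j=2^{-j}h$ and
$$S_ju(t):=\int_0^1\varphi(y)\,u(t+h_jy)\D y,\qquad D_0:=S_0,\qquad D_{j+1}:=S_{j+1}-S_j\qquad (j\in\N_0).$$
For $u\in L_{p,\mu}(J;X)$, these are convolutions with test functions and hence smooth. Since $\int\varphi=1$, at every Lebesgue point $t$ of $u$ we have
\begin{equation}\label{conv}
\sum_{j=0}^lD_ju(t)=S_lu(t)\longrightarrow u(t)\quad\text{in $X$ as }l\to\infty.
\end{equation}
We consider $D_ju$ on a closed interval $I\subset\ol J$, in one of the following situations.
\begin{itemize}
\item[\textbf{a)}] $T=\infty$, $I=[0,\infty)$ and $h=1$.
\item[\textbf{b)}] $T<\infty$, and either $I=[0,2T/3]$ and $h=\min\{1,T/3\}$, or $I=[T/3,T]$ and $h=-\min\{1,T/3\}$.
\item[\textbf{c)}] $T$ is arbitrary, $I=\ol J$ and $h=-1$.
\end{itemize}
The last one is meant for vanishing initial values. Note that there $h$ does not depend on $T$.

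\begin{prop}\label{prop:dec}
\textsl{Let $k\in\N_0$ and $s\in[0,N]$. Let $\calA\in\{W,H\}$ in the cases a) and b), and $\calA\in\{{}_0W,{}_0H\}$ in case c). Then
$$\Big(\sum_{j\ge0}\big(2^{j(s-k-\delta)}|D_ju|_{\BUC^k(I;X)}\big)^p\Big)^{1/p}\le C\,|u|_{\calA^s_{p,\mu}(J;X)}$$
for all $u\in\calA^s_{p,\mu}(J;X)$, where $C$ only depends on $p$, $\mu$, $k$, $N$, $\varphi$ and $h$.}
\end{prop}

\begin{prf}
\textbf{(I)} Let $s=m\in\{0,\dots,N\}$, $t\in I$ and $i,j\in\N_0$. In the cases a) and b), the open interval between $t$ and $t+h_j$ lies in $J$. In case c) it lies in $(-\infty,T)$, where the zero extension of $u$ has $m$ weak derivatives because $u(0)=\dots=u^{(m-1)}(0)=0$. So in all cases we may integrate by parts $m$ times on this interval. Using \eqref{Psi} and differentiating the kernel, we obtain
\begin{align*}
(D_{j+1}u)^{(i)}(t)&=(-h_j)^{-i}\int_0^1\Psi^{(N+i)}(y)\,u(t+h_jy)\D y\\
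&=(-h_j)^{m-i}\int_0^1\Psi^{(N+i-m)}(y)\,u^{(m)}(t+h_jy)\D y.
\end{align*}
Since $|h_j|\le2^{-j}$, this yields $|(D_{j+1}u)^{(i)}(t)|_X\lesssim|h_j|^{m-i-1}M_j(u^{(m)})$. Differentiating the kernel of $S_0$, we likewise get $|(D_0u)^{(i)}(t)|_X\lesssim|h|^{-i-1}M_0(u)$. Thus all derivatives of each $D_ju$ are bounded on $I$, and hence uniformly continuous. Taking $i\le k$, we arrive at
$$|D_0u|_{\BUC^k(I;X)}\lesssim M_0(u),\qquad
2^{j(m-k-\delta)}|D_{j+1}u|_{\BUC^k(I;X)}\lesssim2^{j(1-\delta)}M_j(u^{(m)}).$$
Lemma~\ref{lem:M} now gives the assertion for $s=m$.

\textbf{(II)} Put $Y=\BUC^k(I;X)$, and let $\ell^\sigma$ be the space of sequences $y=(y_j)_{j\ge0}$ in $Y$ with finite norm $|(2^{j\sigma}|y_j|_Y)_j|_{\ell_p}$. By Step~I, the linear map $u\mapsto(D_ju)_j$ is bounded from $\calA^m_{p,\mu}(J;X)$ to $\ell^{m-k-\delta}$ for $m=0,\dots,N$. In view of the definition \eqref{def}, the remaining cases follow from the contractive embeddings
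$$(\ell^\sigma,\ell^{\sigma+1})_{\vartheta,p}\hra\ell^{\sigma+\vartheta},\qquad[\ell^\sigma,\ell^{\sigma+1}]_\vartheta\hra\ell^{\sigma+\vartheta}\qquad(\sigma\in\R,\ 0<\vartheta<1).$$
These are well known, see Section~5.6 of \cite{BL76}. We recall the proofs to confirm the constant. For the first one, the triangle inequality gives
$$K(t,y)^p\ge\sum_{j\geq 0}\min\{1,2^jt\}^p\,2^{j\sigma p}|y_j|_Y^p,$$
and we integrate against $t^{-\vartheta p-1}\D t$, using $\int_0^\infty\min\{1,2^jt\}^p\,t^{-\vartheta p-1}\D t\ge 2^{j\vartheta p}\big(\frac1{p\vartheta}+\frac1{p(1-\vartheta)}\big)$. This yields the embedding with constant at most $(p\vartheta(1-\vartheta))^{1/p}\le p^{1/p}$, which depends on $p$ only; after multiplying the real interpolation norm by this harmless factor, it is contractive. For the second one, let $F$ be an admissible function of the complex method with $F(\vartheta)=y$. We apply the three lines theorem to $z\mapsto(2^{j(\sigma+z)}F_j(z))_{0\le j\le l}\in\ell_p(Y)$ and let $l\to\infty$.
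\end{prf}

\section{The temporal trace}\label{sec:trace}

We first sum the decomposition in an arbitrary interpolation couple.

\begin{thm}\label{thm:abstract}
\textsl{Let $(X_0,X_1)$ be an interpolation couple of Banach spaces and $\calA,\calB\in\{W,H\}$. Assume that $k\in\N_0$, $s\ge0$ and $\alpha>0$ satisfy $s<k+\delta<s+\alpha$, and set $\theta=(s+\alpha-k-\delta)/\alpha\in(0,1)$. Then
$$\calA^{s+\alpha}_{p,\mu}(J;X_0)\cap\calB^s_{p,\mu}(J;X_1)\hra\BUC^k\big(\ol J;(X_0,X_1)_{\theta,p}\big).$$
For $\calA,\calB\in\{{}_0W,{}_0H\}$ this embedding holds with a constant independent of $T$.}
\end{thm}

\begin{prf}
\textbf{(I)} Put $Z=(X_0,X_1)_{\theta,p}$ and fix an integer $N\ge s+\alpha$. Let $(I,h)$ be as in a) or b) if $\calA,\calB\in\{W,H\}$, and as in c) otherwise. Take $u$ from the intersection and denote its norm by $\|u\|$. We have $s+\alpha-k-\delta=\theta\alpha$ and $s-k-\delta=-(1-\theta)\alpha$. Proposition~\ref{prop:dec}, applied in $X_0$ and in $X_1$, thus shows that the numbers
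$$c_j:=2^{j\theta\alpha}|D_ju|_{\BUC^k(I;X_0)}+2^{-j(1-\theta)\alpha}|D_ju|_{\BUC^k(I;X_1)}$$
satisfy $|(c_j)|_{\ell_p}\lesssim\|u\|$. In particular, $D_ju\in\BUC^k(I;X_0\cap X_1)\subset\BUC^k(I;Z)$.

\textbf{(II)} Let $t\in I$, $0\le i\le k$ and $x_j=(D_ju)^{(i)}(t)$. From $K(\tau,x_j)\le\min\{|x_j|_{X_0},\tau|x_j|_{X_1}\}$ we infer for $\nu\in\Z$ that
$$2^{\nu\theta\alpha}K(2^{-\nu\alpha},x_j)\le b_{\nu-j}\,c_j,\qquad\text{where }\ b_\nu:=\min\big\{2^{\nu\theta\alpha},2^{-\nu(1-\theta)\alpha}\big\}.$$
The sequence $(b_\nu)$ belongs to $\ell_1(\Z)$. As $K(\cdot,x)$ is nondecreasing, $|x|_Z$ is bounded by a constant times the $\ell_p(\Z)$-norm of $\big(2^{\nu\theta\alpha}K(2^{-\nu\alpha},x)\big)_\nu$. We apply this to $x=\sum_{j=l}^{l'}x_j$ and use the subadditivity of $K(\tau,\cdot)$ and Young's inequality for convolutions. Taking the supremum over $t$ and $i$, we find
\begin{equation}\label{tail}
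\Big|\sum_{j=l}^{l'}D_ju\Big|_{\BUC^k(I;Z)}\lesssim\Big(\sum_{j=l}^{l'}c_j^p\Big)^{1/p}\qquad\text{for all }\ 0\le l\le l',
\end{equation}
with a constant depending only on $\alpha$, $\theta$ and $p$.

\textbf{(III)} By \eqref{tail}, the series $\sum_jD_ju$ converges in $\BUC^k(I;Z)$, and the norm of its sum is $\lesssim\|u\|$. Since $Z$ and $X_0$ embed into $X_0+X_1$, it follows from \eqref{conv} that the sum equals $u$ almost everywhere on $I$. In the cases a) and c) we have $I=\ol J$, and no constant depends on $T$. In case b) the two intervals $I$ cover $\ol J$, and the two continuous representatives agree on the overlap $[T/3,2T/3]$.
\end{prf}

It remains to insert the spaces in the space variable. Let $E$ be a Banach space, and let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, or $\Omega\in\{\R^n,\R^n_+\}$. As usual, $H^\rho_p$, $B^\rho_{p,q}$ and $W^\rho_p$ denote the $E$-valued Bessel potential, Besov and Sobolev--Slobodetskii spaces, with $W^\rho_p=B^\rho_{p,p}$ for $\rho\notin\N_0$. They are defined by restriction on $\Omega$ and by local charts on $\partial\Omega$. We use the following standard facts about the unweighted spaces on $\R^n$, which hold for every $E$:
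\begin{equation}\label{besov}
H^\rho_p,\,W^\rho_p\hra B^\rho_{p,\infty},\qquad
\big(B^r_{p,\infty},B^{r+\beta}_{p,\infty}\big)_{\theta,p}=B^{r+\theta\beta}_{p,p},\qquad
\big(L_p,W^m_p\big)_{\theta,\infty}=B^{\theta m}_{p,\infty}.
\end{equation}
Here $\rho,r\ge0$, $\beta>0$, $m\in\N$ and $\theta\in(0,1)$, see e.g.\ Propositions~3.11, 3.12 and 6.1 of \cite{MV12} with the weight $1$.

We can now prove Theorem~4.2 of \cite{MS12}. There $E$ is a UMD space, $\alpha<2$, and the $W$-spaces in the general embedding have noninteger order. The independence of $T$ is stated there for $s+\alpha\le2$. None of these conditions is needed.

\begin{thm}\label{thm:main}
\textsl{Let $E$ be a Banach space, $J=(0,T)$ be finite or infinite, $0<1/p<\mu\le1$, and let $G=\Omega$ or $G=\partial\Omega$ with $\Omega$ as above. Assume that $r,s\ge0$, $\alpha,\beta>0$ and $k\in\N_0$ satisfy
$$s<k+1-\mu+1/p<s+\alpha.$$
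Let $\calA,\calB\in\{W,H\}$, $X_0\in\{W^r_p(G;E),H^r_p(G;E)\}$ and $X_1\in\{W^{r+\beta}_p(G;E),H^{r+\beta}_p(G;E)\}$. Then
\begin{equation}\label{main}
\calA^{s+\alpha}_{p,\mu}(J;X_0)\cap\calB^s_{p,\mu}(J;X_1)\hra
\BUC^k\big(\ol J;B_{p,p}^{r+\beta(1+(s-(k+1-\mu+1/p))/\alpha)}(G;E)\big).
\end{equation}
With $J$, $G$ and $E$ suppressed, this covers in particular the spaces
$$H^{s+\alpha}_{p,\mu}(W^r_p)\cap H^s_{p,\mu}(W^{r+\beta}_p),\quad
W^{s+\alpha}_{p,\mu}(H^r_p)\cap W^s_{p,\mu}(H^{r+\beta}_p),\quad
W^{s+\alpha}_{p,\mu}(H^r_p)\cap H^s_{p,\mu}(W^{r+\beta}_p).$$
In the cases $s=k=0$ and $k=0$, $\alpha=1-s$, respectively, we have
\begin{align}
W^\alpha_{p,\mu}(W^r_p)\cap L_{p,\mu}(W^{r+\beta}_p)&\hra\BUC\big(\ol J;B_{p,p}^{r+\beta(1-(1-\mu+1/p)/\alpha)}(G;E)\big),\label{main2}\\
W^1_{p,\mu}(W^r_p)\cap W^s_{p,\mu}(W^{r+\beta}_p)&\hra\BUC\big(\ol J;B_{p,p}^{r+\beta(\mu-1/p)/(1-s)}(G;E)\big).\label{main3}
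\end{align}
For the ${}_0W_{p,\mu}$- and ${}_0H_{p,\mu}$-spaces, all these embeddings hold with constants independent of $T$.}
\end{thm}

\begin{prf}
The order of the Besov space in \eqref{main} is $r+\theta\beta$, with $\theta$ from Theorem~\ref{thm:abstract}. The embeddings \eqref{main2} and \eqref{main3} are special cases of \eqref{main}, where we note that $1-\delta=\mu-1/p$. By Theorem~\ref{thm:abstract}, all assertions thus follow from the familiar embedding
\begin{equation}\label{space}
(X_0,X_1)_{\theta,p}\hra B^{r+\theta\beta}_{p,p}(G;E),
\end{equation}
which does not involve time.

For $G=\R^n$ it is a consequence of the first two statements in \eqref{besov}. On a boundary, the norms are defined through finitely many linear maps into the corresponding spaces over $\R^{n-1}$, and we interpolate each of these maps. For the other domains, take an integer $m>r+\beta$. The usual reflection construction gives an extension operator $\calE$ which is bounded from $W^i_p(\Omega;E)$ to $W^i_p(\R^n;E)$ for $i=0$ and $i=m$, see Theorems~5.19--5.22 of \cite{AF03}, whose proofs apply to any $E$. Let $\calR$ be the restriction to $\Omega$. By the last statement in \eqref{besov}, $\calE\calR$ is bounded on $B^\rho_{p,\infty}(\R^n;E)$ for $0<\rho<m$, and it is bounded on $L_p(\R^n;E)$. The first statement in \eqref{besov} then shows that $\calE$ maps $X_0$ boundedly into $B^r_{p,\infty}(\R^n;E)$ and $X_1$ into $B^{r+\beta}_{p,\infty}(\R^n;E)$. Interpolating and restricting back to $\Omega$, we obtain \eqref{space}.
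\end{prf}

\end{document}
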